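\documentclass[pra,twocolumn,amsmath,amsfonts,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Every hopping dimerization opens a mobility edge phase\\
in the Hermitian and non-Hermitian Aubry-Andr\'e-Harper quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Aubry-Andr\'e-Harper chain localizes at the same point for all energies,
whether its phase shift is real or complex. Numerical work indicates that dimerized
hopping splits this transition in two. We prove that it does so in the infinite
lattice, for every nonzero dimerization and every irrational modulation, so that no
direct transition from the extended to the localized phase survives. The result
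includes the Hermitian chain. The proof needs neither a small parameter nor a
formula for the mobility edge. We show that extended energies carry no normalizable
states. For Diophantine modulation, we construct exponentially localized states whose
energies are dense in the complex spectrum of the intermediate phase. We also obtain
the upper phase boundary in closed form in two limits, and find that the spectral
winding numbers jump a second time at mirror images of the two boundaries.
\end{abstract}

\maketitle

\section{Introduction\label{sec:Intro}}

Quasiperiodic lattices can undergo localization transitions in one dimension. In the
Aubry-Andr\'e-Harper (AAH) model, the transition occurs at a single potential strength
for the whole spectrum~\cite{AA,Jit}. The same holds in its non-Hermitian versions,
where localization is tied to a real-complex transition of the spectrum and to a jump
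of a winding number~\cite{Longhi,Jiang}. It is natural to ask which perturbations
replace this simultaneous transition by a phase with mobility edges.

Avila's global theory~\cite{Avila} is the main analytical tool for this question. It
gives exact mobility edges in solvable models, such as mosaic
lattices~\cite{WXYZZ,LWLZC}. For general trigonometric potentials, the corners of the
complexified Lyapunov exponent (LE) are the LEs of the dual model~\cite{GJYZ}. Liu,
Zhou and Chen~\cite{LZC} used this to identify the two non-Hermitian phase boundaries
with the minimum and maximum of a dual LE over the Hermitian spectrum. They also
identified the winding number with the slope of the LE, which was proved in
Ref.~\cite{WWYZ}. These results do not tell whether the minimum and the maximum differ.
For the model without a closed solution in Ref.~\cite{LZC}, this was decided
numerically.

Dimerized hopping is one of the simplest perturbations of the AAH model. Zhou and
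Han~\cite{ZH} studied it with an imaginary phase shift, and found extended, mobility
edge and localized phases by diagonalizing finite lattices. Related dimerized chains
show reentrant localization and mobility rings~\cite{Roy,HZ,Rings}. The closest
analytical work is that of Yildiz and Tanatar~\cite{YT}. They used the three linear
branches of the LE to prove reentrance in a different, Hermitian chain of weakly
coupled dimers with well separated energy scales. To our knowledge, the mobility edge
phase of Ref.~\cite{ZH} has not been proved to exist for any parameters. Finite
lattices also cannot show whether it needs a minimal dimerization.

In this work we prove that any dimerization suffices. The model and the known results
that we use are given in Sec.~\ref{sec:Mod}. In Sec.~\ref{sec:Res} we prove the
splitting of the transition, and then treat the eigenstates, the phase boundaries and
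the winding numbers. The main idea is to regard the localization threshold as a
harmonic function of the complex energy. Its behavior at infinite energy can be
computed, and this prevents it from being constant on the spectrum.
Section~\ref{sec:Sum} discusses what remains open. Technical parts of the proofs are
given in Appendixes~\ref{app:dual}--\ref{app:bound}.

\section{Model\label{sec:Mod}}

We consider the Hamiltonian of Ref.~\cite{ZH} on $\ell^2(\mathbb Z)$,
\begin{equation}
[H(z)\psi]_n=J_n\psi_{n+1}+J_{n-1}\psi_{n-1}+V\cos(z+n\omega)\psi_n .
\label{eq:H}
\end{equation}
Here $J_n=J+(-1)^n\Delta$, $V>0$, $z=\theta+i\gamma$, and $\omega=2\pi\alpha$ with
$\alpha$ irrational. We take $\gamma\ge0$ and $0\le\Delta<J$. Negative $\Delta$ is
reached by a translation, and $|\Delta|>J$ by changing the signs of hoppings. We write
\begin{equation}
t_\pm=J\pm\Delta,\quad t=\sqrt{J^2-\Delta^2},\quad
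\gamma_*=\ln\frac{2t}{V},
\end{equation}
and $a=\omega/2=\pi\alpha$. Angle brackets denote the average over a real angle.

The vector $(\psi_n,J_{n-1}\psi_{n-1})$ is propagated by
\begin{equation}
T_n=\frac1{J_n}\begin{pmatrix}E-V\cos(z+n\omega)&-1\\ J_n^2&0\end{pmatrix}.
\end{equation}
The cell matrix $A_E(z)=T_1T_0$ defines an ${\rm SL}(2,\mathbb C)$ cocycle over
$\theta\mapsto\theta+2\omega$. If $A_E^{(N)}$ is the product over $N$ cells, the LE per
site is
\begin{equation}
\zeta(E,\gamma)=\lim_{N\to\infty}\frac1{2N}
\big\langle\ln\|A^{(N)}_E(\theta+i\gamma)\|\big\rangle .
\end{equation}
We set $\zeta_0(E)=\zeta(E,0)$. We use three known facts about analytic cocycles over
an irrational rotation.

(F1) The LE of an ${\rm SL}(2,\mathbb C)$ cocycle, here $2\zeta$, is convex and
piecewise linear in $\gamma$ with integer slopes. The cocycle is uniformly hyperbolic
at $\gamma$ if and only if its LE is positive and affine near $\gamma$~\cite{Avila}.

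(F2) All LEs of an analytic matrix cocycle depend continuously on the cocycle.
Dominated splittings, including uniformly hyperbolic ones, persist under small
perturbations and depend holomorphically on parameters~\cite{AJS}. In particular,
$\zeta$ is harmonic in $E$ wherever the cocycle is uniformly hyperbolic.

(F3) The spectrum $S_\gamma$ of $H(\theta+i\gamma)$ does not depend on $\theta$, and
$E\notin S_\gamma$ if and only if $A_E$ is uniformly hyperbolic at
$\gamma$~\cite{Johnson,GJYZ,WWYZ}. The usual proof applies to alternating hopping.
Hyperbolicity gives an exponentially decaying Green function. Its failure gives a
bounded solution for some $\theta$, and hence, by minimality, approximate eigenvectors
for all $\theta$.

Let $\Sigma=S_0\subset\mathbb R$ be the Hermitian spectrum. It has no isolated points,
because it is the support of a density of states without atoms~\cite{DS}. As in
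Refs.~\cite{LZC,YT}, we classify energies by their LE. We call $E\in S_\gamma$
\emph{localized} if $\zeta(E,\gamma)>0$, and \emph{extended} (subcritical) if
$\zeta(E,\cdot)$ vanishes in a neighborhood of $\gamma$. In a \emph{mobility edge
phase} both kinds are present. Section~\ref{subsec:states} relates these terms to
eigenstates.

\section{Results\label{sec:Res}}

In Sec.~\ref{subsec:E} we express the spectrum through two functions of the energy.
Section~\ref{subsec:ME} contains the main theorem. Eigenstates, explicit boundaries and
winding numbers follow in Secs.~\ref{subsec:states}--\ref{subsec:WN}.

\subsection{Spectrum and Lyapunov exponent\label{subsec:E}}

The reflection $n\to1-n$ maps $H(z)$ to $H(-z-\omega)$, so $\zeta$ is even in
$\gamma$. Complex conjugation then gives $\zeta(E^*,\gamma)=\zeta(E,\gamma)$. The map
$\psi_n\to(-1)^n\psi_n$, $z\to z+\pi$ gives $\zeta(-E,\gamma)=\zeta(E,\gamma)$. For
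$\gamma\to\infty$,
\[
A_E=e^{2(\gamma-\gamma_*)-i(2\theta+\omega)}[\diag(1,0)+O(e^{-\gamma})],
\]
so that $\zeta=\gamma-\gamma_*+o(1)$. By (F1), the slope of $2\zeta$ on $\gamma>0$ can
only be $0$, $1$ or $2$. Hence there are unique $0\le\gamma_1(E)\le\gamma_2(E)$ with
\begin{gather}
\zeta(E,\gamma)=\zeta_0+\tfrac12(\gamma-\gamma_1)_++\tfrac12(\gamma-\gamma_2)_+,
\label{eq:LE}\\
\gamma_1+\gamma_2=2\gamma_*+2\zeta_0,\label{eq:sum}
\end{gather}
where $x_+=\max(x,0)$. This is the branch structure familiar from
Refs.~\cite{GJYZ,LZC,YT}. Facts (F1) and (F3) give
\begin{equation}
S_\gamma=\{\zeta(\cdot,\gamma)=0\}\cup\{\gamma_1=\gamma\}\cup\{\gamma_2=\gamma\}.
\label{eq:spec}
\end{equation}
In particular, $E\in\Sigma$ if and only if $\zeta_0(E)\gamma_1(E)=0$. Both $\gamma_j$
are continuous in $(E,V,\Delta)$. This follows from (F2), Eq.~(\ref{eq:sum}) and the
identity $\gamma_1^2+\gamma_2^2=4\int_0^\infty(\zeta-\gamma+\gamma_*)\,d\gamma$, whose
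integrand vanishes beyond $2\gamma_*+2\zeta_0$.

The central quantity is the splitting of the two corners,
\begin{equation}
\delta=\tfrac12(\gamma_2-\gamma_1),\qquad
\gamma_{1,2}=\gamma_*+\zeta_0\mp\delta .
\label{eq:delta}
\end{equation}
We study it on the open set $\mathcal U=\{E\in\mathbb C:\delta(E)>0\}$.

\begin{lemma}\label{lem:key}
(i) The function $\gamma_2$ is harmonic on $\mathcal U$, including at points of
$\Sigma$. The functions $\gamma_1$ and $\delta$ are harmonic on
$\mathcal U\setminus\Sigma$.

(ii) As $|E|\to\infty$, uniformly for bounded $V$,
\begin{equation}
\delta(E)=2J\Delta\,|\cot\pi\alpha|\,|{\rm Im}\,E^{-2}|+O(|E|^{-3}).
\label{eq:asym}
\end{equation}

(iii) We have $\delta\le\max_\Sigma\delta$ on $\mathbb C$. Every component of
$\mathcal U\setminus\Sigma$ has a boundary point in $\Sigma\cap\mathcal U$.
\end{lemma}

\begin{proof}
(i) For $E_0\in\mathcal U$, fix $\gamma$ strictly between $\gamma_1(E_0)$ and
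$\gamma_2(E_0)$. For $E$ near $E_0$ we have
$\zeta(E,\gamma)=\frac12[\gamma+\gamma_2(E)]-\gamma_*$, which is positive and affine in
$\gamma$. By (F1) and (F2), $\gamma_2$ is harmonic near $E_0$. Since $\zeta_0$ is
harmonic off $\Sigma$, the rest follows from Eq.~(\ref{eq:delta}).

(ii) This is derived in Appendix~\ref{app:dual}.

(iii) On a component of $\mathcal U\setminus\Sigma$, $\delta$ is positive and harmonic.
It vanishes at infinity and at all boundary points outside $\Sigma$. By the maximum
principle, it reaches its supremum at a boundary point in $\Sigma$.
\end{proof}

\subsection{Mobility edge phase\label{subsec:ME}}

For $E\in\Sigma$ we define the signed threshold
\begin{equation}
\Gamma(E)=2\gamma_*-\gamma_2(E)=\gamma_1(E)-2\zeta_0(E).
\label{eq:Gamma}
\end{equation}
Up to sign, this is the intercept of the middle branch, which serves as a diagnostic
in Ref.~\cite{YT}. Since $\zeta_0\gamma_1=0$ on $\Sigma$, we have $\gamma_1=\Gamma_+$
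and $2\zeta_0=(-\Gamma)_+$ there. We set
\begin{equation}
\gamma_{c1}=\min_\Sigma\Gamma,\qquad\gamma_{c2}=\max_\Sigma\Gamma .
\end{equation}
These numbers may be negative. They are continuous in $(V,\Delta)$, because $\Gamma$
is continuous and $\Sigma$ is continuous in the Hausdorff metric. For $\Delta=0$ one
has $\zeta=(\gamma-\gamma_*)_+$ on $\Sigma$~\cite{Avila}, so that
$\gamma_{c1}=\gamma_{c2}$.

\begin{theorem}\label{thm:main}
For every irrational $\alpha$, every $V>0$ and every $0<\Delta<J$,
\begin{equation}
\gamma_{c1}<\gamma_{c2}\le\ln\frac{2\sqrt{J^2-\Delta^2}}{V}.
\label{eq:main}
\end{equation}
For $\gamma\ge0$ the following statements hold.

(a) If $\gamma<\gamma_{c1}$, then $S_\gamma=\Sigma$ and all energies are extended.

(b) If $\gamma_{c1}<\gamma<\gamma_{c2}$, extended and localized energies coexist. The
extended ones form the relatively open set $\{E\in\Sigma:\Gamma(E)>\gamma\}$.

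(c) If $\gamma>\gamma_{c2}$, all energies are localized.

(d) The spectrum is real if and only if $\gamma\le(\gamma_{c1})_+$.
\end{theorem}

\begin{proof}
The upper bound, which is of Herman's type~\cite{Herman}, follows from
$\gamma_2\ge\gamma_*$.

Suppose that $\gamma_{c1}=\gamma_{c2}$, so that $\gamma_2$ is constant on $\Sigma$.
Since $\alpha$ is irrational, $\cot\pi\alpha\ne0$. By Eq.~(\ref{eq:asym}),
$\mathcal U$ contains a ray $\{re^{i\pi/4}:r>r_0\}$. Let $\mathcal U_0$ be the
component of $\mathcal U$ that contains this ray. By Lemma~\ref{lem:key}(iii),
$\mathcal U_0$ also contains a point $E_0\in\Sigma$.

Near $E_0$, the restriction of $\gamma_2$ to the real axis is real analytic. It is
constant on $\Sigma$, which accumulates at $E_0$, and so it is constant on a real
interval. Its normal derivative also vanishes on that interval, because
$\gamma_2(E^*)=\gamma_2(E)$. The holomorphic function $\partial_E\gamma_2$ therefore
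vanishes on the interval, and hence on all of $\mathcal U_0$. Thus $\gamma_2$ is
constant along the ray. This is impossible, since
$\gamma_2\ge\gamma_*+\zeta_0\to\infty$ as $|E|\to\infty$. Equation~(\ref{eq:main})
follows.

By Eq.~(\ref{eq:LE}), $\zeta(E,\gamma)=0$ if and only if $E\in\Sigma$ and
$\Gamma(E)\ge\gamma$. Such an energy is extended if and only if the inequality is
strict. This proves (c) and the statement about extended energies in (b).

Let $0\le\gamma\le\gamma_{c1}$. Then $\zeta(\cdot,\gamma)=0$ on $\Sigma$, and
$\max_\Sigma\delta=\gamma_*-\gamma_{c1}$. For $E\notin\Sigma$,
Lemma~\ref{lem:key}(iii) gives $\gamma_1\ge\gamma_{c1}+\zeta_0>\gamma$. By
Eq.~(\ref{eq:spec}), $S_\gamma=\Sigma$. This proves (a).

Let $\gamma>(\gamma_{c1})_+$. The open set $\{\gamma_1<\gamma\}$ contains a minimizer
of $\Gamma$. It is bounded, because $\gamma_1\to\infty$ at infinity. Its boundary
therefore contains a nonreal point. There $\gamma_1=\gamma$ and $\zeta\ge\zeta_0>0$, so
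this point is a localized energy in $S_\gamma$. This proves (d), and (b) for
$\gamma>0$. If $\gamma=0>\gamma_{c1}$, a minimizer of $\Gamma$ has $\zeta_0>0$, which
completes (b).
\end{proof}

The extended phase is present when the potential is weak enough.
Appendix~\ref{app:bound} gives the bound
\begin{equation}
\gamma_{c1}>\ln\frac{J^2-\Delta^2}{V(2J+V)} .
\label{eq:lower}
\end{equation}
A refinement there shows that $\gamma_{c1}>0$ for the main example of Ref.~\cite{ZH},
namely $J=1$, $V=0.5$, $\Delta=0.4$ and $\alpha=(\sqrt5-1)/2$. All three phases
therefore occur in that example.

\begin{corollary}\label{cor:herm}
Fix an irrational $\alpha$. Every continuous path in $(V,\Delta,\gamma)$ with
$0<\Delta<J$ that leads from $\gamma<\gamma_{c1}$ to $\gamma>\gamma_{c2}$ stays in the
mobility edge phase for an interval. In particular, for every such $\Delta$ there is
an open interval of $V$ on which the Hermitian chain has both extended and localized
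energies.
\end{corollary}

\begin{proof}
The continuous function $\gamma-(\gamma_{c1}+\gamma_{c2})/2$ has a zero on the path.
Near this zero, $\gamma_{c1}<\gamma<\gamma_{c2}$ by Eq.~(\ref{eq:main}). For
$\gamma=0$, increase $V$ from a value with $V(2J+V)\le t^2$ to a value above $2t$.
\end{proof}

\subsection{Extended and localized eigenstates\label{subsec:states}}

A positive LE does not by itself produce a localized eigenstate. The next theorem,
proved in Appendix~\ref{app:states}, supplies the states. We call $\alpha$ Diophantine
if ${\rm dist}(n\alpha,\mathbb Z)\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all
$n\ne0$. This holds for the golden mean and for almost every $\alpha$.

\begin{theorem}\label{thm:states}
Let $0<\Delta<J$, and let $\theta$ be arbitrary.

(a) An extended energy has no eigenvector in $\ell^2(\mathbb Z)$.

(b) For $0<\gamma\le\gamma_*$, the set $S_\gamma\setminus\Sigma$ is locally a finite
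union of analytic arcs. If $\alpha$ is Diophantine, eigenvalues of $H(\theta+i\gamma)$
with exponentially decaying eigenvectors are dense in it.

(c) If $\alpha$ is Diophantine, there are infinitely many such eigenvalues for every
$\gamma>(\gamma_{c1})_+$.
\end{theorem}

Since $\gamma_{c2}\le\gamma_*$, part (b) covers the whole non-Hermitian mobility edge
phase. For Diophantine $\alpha$, real continuous spectrum thus coexists in that phase
with complex arcs that are densely filled by localized states. No value of $\theta$ is
excluded, so this includes the choice $\theta=0$ of Ref.~\cite{ZH}.

\subsection{Phase boundaries\label{subsec:PB}}

For the example above, $\gamma_*=1.299\ldots$, while Ref.~\cite{ZH} reports
$\gamma_{c2}\approx1.29$. The next theorem, proved in Appendix~\ref{app:bound}, shows
that the upper bound in Eq.~(\ref{eq:main}) becomes exact in one limit and is far from
exact in another. Both $J$ and $\alpha$ are held fixed.

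\begin{theorem}\label{thm:limits}
(a) Fix $\Delta>0$ such that
\begin{equation}
\Delta^2\le(J^2-\Delta^2)(1-2\cos\omega)\cos^2\omega .
\label{eq:cond}
\end{equation}
Then, as $V\to0$,
\begin{equation}
\gamma_{c2}=\ln\frac{2\sqrt{J^2-\Delta^2}}{V}+o(1),
\label{eq:weak}
\end{equation}
and $\gamma_{c2}-\gamma_{c1}$ stays bounded away from zero. For every irrational
$\alpha$, the same holds for all sufficiently small fixed $\Delta>0$, whether or not
Eq.~(\ref{eq:cond}) is satisfied.

(b) Let $\Delta\to J$ with $V/(J-\Delta)$ fixed. Then $\gamma_*\to\infty$, whereas
\begin{equation}
\gamma_{c1},\gamma_{c2}\to\ln\frac{J-\Delta}{V|\cos\pi\alpha|}.
\label{eq:strong}
\end{equation}
\end{theorem}

For the golden mean, Eq.~(\ref{eq:cond}) reads $\Delta/J\le0.757\ldots$, which includes
the value $\Delta/J=0.4$.

\subsection{Topological winding number\label{subsec:WN}}

Take a ring of $N$ cells, and replace $\alpha$ by a reduced fraction $p/2N$ that tends
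to $\alpha$. The ring Hamiltonian $H_N$ satisfies
$\det(E-H_N)=t^{2N}(\tr A_E^{(N)}-2)$, which has period $2\pi/N$ in $\theta$. The
winding number defined in Ref.~\cite{ZH} is
\begin{equation}
w(E)=\lim_{N\to\infty}\int_0^{2\pi/N}\frac{d\theta}{2\pi i}\,
\partial_\theta\ln\det[H_N(\theta+i\gamma)-E].
\end{equation}
We evaluate it as in Refs.~\cite{LZC,WWYZ}. Let $E\notin S_\gamma$. Uniform
hyperbolicity is stable under small changes of $\alpha$ and $\gamma$. For large $N$ the
determinant therefore has no zeros in a fixed strip around ${\rm Im}\,z=\gamma$, and
$N^{-1}\langle\ln|\det|\rangle\to2\zeta+2\ln t$ in that strip. By the argument
principle, $N^{-1}\langle\ln|\det|\rangle$ is affine in $\gamma$, with slope equal to
minus the winding number. Hence
\begin{equation}
w(E)=-2\partial_\gamma\zeta=-\#\{j:\gamma_j(E)<\gamma\}.
\end{equation}

Assume $\gamma_{c1}>0$. Choose base energies ${\cal E}_\ell\in\Sigma$ with
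$\Gamma({\cal E}_\ell)=\gamma_{c\ell}$. These are the first and the last energy to stop
being extended. Set $w_\ell=w({\cal E}_\ell+i0)$. By Eq.~(\ref{eq:Gamma}),
\begin{equation}
w_\ell=\begin{cases}
0,&\gamma<\gamma_{c\ell},\\
-1,&\gamma_{c\ell}<\gamma<2\gamma_*-\gamma_{c\ell},\\
-2,&\gamma>2\gamma_*-\gamma_{c\ell}.
\end{cases}
\label{eq:w}
\end{equation}
This proves the labels $(0,0)$ and $(-1,0)$ that Ref.~\cite{ZH} assigns to the extended
and mobility edge phases. With the normalization stated there, however, the label
$(-1,-1)$ does not describe the whole localized phase. It applies only for
$|\gamma-\gamma_*|<\gamma_*-\gamma_{c2}$, and is followed by $(-1,-2)$ and $(-2,-2)$.
The reported values $\gamma_{c1}\approx0.78$ and $\gamma_{c2}\approx1.29$ would place
the second jumps of $w_1$ and $w_2$ near $1.82$ and $1.31$. Table~\ref{tab:1} collects
the results.

\begin{table*}
\begin{tabular}{|c|c|c|c|}
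\hline
Phase&Extended&Mobility edge&Localized\\
\hline\hline
Range&$\gamma<\gamma_{c1}$&$\gamma_{c1}<\gamma<\gamma_{c2}$ (never empty)&
$\gamma>\gamma_{c2}$\\
\hline
Spectrum&$\Sigma$&Part of $\Sigma$, and complex arcs&Not real\\
\hline
LE on the spectrum&Zero&Zero and positive values&Positive\\
\hline
Normalizable states&None&Dense on the arcs, none at extended energies&Infinitely many\\
\hline
$(w_1,w_2)$&$(0,0)$&$(-1,0)$&$(-1,-1)$, $(-1,-2)$, $(-2,-2)$\\
\hline
\end{tabular}
\caption{Phases of the infinite chain for $0<\Delta<J$ and $\gamma_{c1}>0$. The
existence of normalizable states is proved for Diophantine $\alpha$. The label
$(-1,-1)$ is absent if $\gamma_{c2}=\gamma_*$.\label{tab:1}}
\end{table*}

\section{Discussion\label{sec:Sum}}

Two of the results could be tested in the photonic settings proposed in
Refs.~\cite{Longhi,ZH} without knowing the function $\Gamma(E)$. The spectrum does not
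change at all while $\gamma\le\gamma_{c1}$, as in the uniform chains of
Ref.~\cite{LZC}. Also, the two jumps of each winding number are centered exactly at
$\gamma_*$.

We have shown that the mobility edge phase observed by Zhou and Han exists in the
infinite lattice and has no threshold in the dimerization. It separates the extended
and localized phases for every irrational modulation, with or without gain and loss.
The coefficient $J\Delta\cot\pi\alpha$ in Eq.~(\ref{eq:asym}) is the obstruction to a
simultaneous transition.

Some questions remain open. We have no closed formula for the boundaries at general
parameters, and we do not know whether $\gamma_{c2}=\gamma_*$ holds exactly at small
nonzero $V$. We have not proved that the localized states are complete, and
Corollary~\ref{cor:herm} does not assert the existence of eigenvectors at $\gamma=0$.
The scaling of $\gamma_{c2}-\gamma_{c1}$ as $\Delta\to0$ and the extension to longer
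hopping periods are also left for future work.

\appendix

\section{Dual model and large energies\label{app:dual}}

Let $(Wu)(k)=u(k+\omega)$ on $L^2(\mathbb R/2\pi\mathbb Z,\mathbb C^2)$, and define
\begin{gather}
\mathcal H(z)=h(k)+\tfrac V2\,(e^{iz}W+e^{-iz}W^{-1}),\\
h(k)=2J\cos k\,\sigma_x+2\Delta\sin k\,\sigma_y .
\end{gather}
Write $u=\sum_n(p_n,q_n)e^{ink}$. The coefficients $(p_{\rm even},q_{\rm odd})$ and
$(p_{\rm odd},q_{\rm even})$ form two uncoupled chains, on which $\mathcal H(z)$ acts
as $H(z)$ and as a translate of $H(z+\omega)$. Its spectrum is therefore $S_\gamma$.

The operator $\mathcal H(z)$ is a $2\times2$ matrix over the irrational rotation
algebra generated by $e^{ik}$ and $W$. This algebra is simple~\cite{Davidson}, so the
spectrum is unchanged if $u$ is restricted to an orbit $k+m\omega$. On an orbit, the
substitution $v_m=e^{imz}u(k+m\omega)$ gives the transfer matrix
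\begin{equation}
M_E(k)=\begin{pmatrix}\frac2V[E-h(k)]&-I\\ I&0\end{pmatrix}
\end{equation}
for $(v_m,v_{m-1})$. As in (F3), $E\notin S_\gamma$ if and only if $e^{\gamma}M_E$ has
an exponential dichotomy. Here $\gamma$ may have either sign, with
$S_{-\gamma}=S_\gamma$.

We use the Sacker-Sell theorem~\cite{SS}. It states that the real $s$ for which
$e^{-s}M_E$ has no dichotomy form at most four disjoint compact intervals. Each
interval carries a nonzero continuous invariant subbundle whose LEs lie in it, and
these subbundles form a dominated splitting of $\mathbb C^4$. For $E\notin\Sigma$,
Eq.~(\ref{eq:spec}) shows that the intervals are the points $\pm\gamma_1,\pm\gamma_2$.
We obtain two conclusions, the first of which extends to $\Sigma$ by (F2).

(D1) For every $E$, the set of LEs of $M_E$ is $\{\pm\gamma_1,\pm\gamma_2\}$.

(D2) For $E\in\mathcal U\setminus\Sigma$, the cocycle $M_E$ has a dominated splitting
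into four lines.

These are two-band analogues of results in Ref.~\cite{GJYZ}.

\begin{proof}[Proof of Lemma~\ref{lem:key}(ii)]
For large $|E|$, the equation
\[
G(k)=I-\frac{h(k)}E-\frac{V^2}{4E^2}\,G(k-\omega)^{-1}
\]
has a continuous solution near $I$, by contraction. It satisfies
$G=I-h/E-V^2/(4E^2)+O(|E|^{-3})$. The relation $v_{m+1}=(2E/V)G(k+m\omega)v_m$ defines
an invariant bundle of planes for $M_E$, on which both LEs are positive. By (D1) and
(D2) they are $\gamma_1$ and $\gamma_2$. Thus $2\delta$ is the difference between the
two LEs of $G$.

Write $h=h_+e^{ik}+h_-e^{-ik}$, where
\[
h_+=h_-^{T}=\begin{pmatrix}0&t_-\\ t_+&0\end{pmatrix},
\]
and set
\[
Z(k)=-\frac{h_+e^{ik}}{e^{i\omega}-1}-\frac{h_-e^{-ik}}{e^{-i\omega}-1}.
\]
Then $Z(k+\omega)-Z(k)=-h(k)$, and
\begin{multline*}
[I+Z(k+\omega)/E]^{-1}\,G(k)\,[I+Z(k)/E]\\
=I-E^{-2}[h(k)Z(k)+V^2/4]+O(|E|^{-3}).
\end{multline*}
The harmonics $e^{\pm2ik}$ of $hZ$ are removed in the same way, by a conjugation of the
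form $I+O(|E|^{-2})$. This is possible because $e^{2i\omega}\ne1$. For the mean we use
$(e^{\pm i\omega}-1)^{-1}=-\frac12\mp\frac i2\cot a$,
$h_-h_+=\diag(t_+^2,t_-^2)$ and $h_+h_-=\diag(t_-^2,t_+^2)$. They give
\[
\langle hZ\rangle=J^2+\Delta^2+2iJ\Delta\cot a\,\sigma_z .
\]
So $G$ is conjugate to $\diag(d_+,d_-)+O(\eta)$, where $\eta=|E|^{-3}$ and
\[
d_\pm=1-E^{-2}\big(J^2+\Delta^2+V^2/4\pm2iJ\Delta\cot a\big).
\]

Its LEs are $\ln|d_\pm|+O(\eta)$. Indeed, their sum is fixed by the determinant, and
the norm bounds the larger one from above by $\ln\max|d_\pm|+O(\eta)$. If the moduli
$|d_\pm|$ differ by more than a large multiple of $\eta$, the cone in which the
dominant coordinate is the larger one is invariant. This gives the matching lower
bound. Otherwise half of the sum gives it. Taking the difference of the two LEs yields
Eq.~(\ref{eq:asym}). All estimates are uniform for bounded $V$.
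\end{proof}

\section{Construction of eigenstates\label{app:states}}

We prove Theorem~\ref{thm:states}. With $Y(k)=(u(k),e^{-iz}u(k-\omega))$, the equation
$\mathcal H(z)u=Eu$ is equivalent to
\begin{equation}
M_E(k)Y(k)=e^{iz}\,Y(k+\omega).
\label{eq:section}
\end{equation}

\emph{Part (a).} We adapt Delyon's duality argument~\cite{Delyon}. An eigenvector in
$\ell^2$ gives a nonzero solution $Y\in L^2$ of Eq.~(\ref{eq:section}). By ergodicity,
$Y\neq0$ almost everywhere. By Oseledets' theorem, the growth rate of $Y(k)$ under
$M_E$ exists for almost every $k$ and is one of the LEs. By Eq.~(\ref{eq:section}) and
Poincar\'e recurrence, this rate is $-\gamma$. Then (D1) gives
$\gamma\in\{\gamma_1,\gamma_2\}$. An extended energy has $\gamma<\gamma_1$, so it is
not an eigenvalue.

\emph{Local construction.} Let $\alpha$ be Diophantine. Suppose that
$E_0\in\mathcal U\setminus\Sigma$, that $\gamma_1(E_0)=\gamma$, and that $\gamma_1$ is
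not constant near $E_0$. We show that eigenvalues with exponentially decaying
eigenvectors accumulate at $E_0$. The method is to reduce Eq.~(\ref{eq:section}) to a
scalar equation of the kind solved by Sarnak~\cite{Sarnak} for an exponential
potential.

By (D2) and (F2), the line with LE $-\gamma_1$ and the projection onto it are
holomorphic for $E$ near $E_0$ and $k$ in a thin strip. A complex line bundle over the
circle has a continuous section without zeros. We approximate this section by a
trigonometric polynomial and project it back to the line. After shrinking the domain,
we obtain a periodic holomorphic section $Y_0$ without zeros. It satisfies
\[
M_E(k)Y_0(E,k)=\mu(E,k)\,Y_0(E,k+\omega),\qquad\mu\ne0 .
\]

The function $\mu$ has zero winding in $k$. To see this, note that $h(k)^T=h(-k)$.
Hence $M_E(k)^T=RM_E(-k)R$ with $R=\diag(I,-I)$. Transposing a product of these
matrices shows that the LEs on the lines ${\rm Im}\,k=\pm\epsilon$ coincide. For small
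$\epsilon$, the third largest LE is $\langle\ln|\mu(E,k+i\epsilon)|\rangle$. This is
affine in $\epsilon$, with slope equal to minus the winding of $\mu$. It is also even,
so the winding vanishes.

We can therefore choose a periodic holomorphic $\ln\mu$ and define
$iz(E)=\langle\ln\mu\rangle$. The function $z(E)$ is holomorphic, with
${\rm Im}\,z(E)=\gamma_1(E)$. Since $\alpha$ is Diophantine, the equation
\[
g(E,k+\omega)-g(E,k)=\ln\mu(E,k)-iz(E)
\]
is solved by a Fourier series that is holomorphic in $E$ and in a thinner strip. Then
$Y=e^gY_0$ solves Eq.~(\ref{eq:section}) with $z=z(E)$, and its Fourier coefficients
decay exponentially.

At $E_0$ these coefficients are nonzero on at least one of the two chains of
Appendix~\ref{app:dual}, and they remain so for nearby $E$. After adding $\omega$ to
$z(E)$ if necessary, $H(z(E))$ thus has an exponentially decaying eigenvector with
eigenvalue $E$. Now $H(z+2\omega)$ is a translate of $H(z)$. The same conclusion
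therefore holds for $H(\theta+i\gamma)$ whenever
\begin{equation}
z(E)\in\theta+i\gamma+2\omega\mathbb Z+2\pi\mathbb Z .
\label{eq:quant}
\end{equation}
The set on the right is dense in the line ${\rm Im}\,z=\gamma$, which contains
$z(E_0)$. The map $z(E)$ is nonconstant and hence open. So the solutions of
Eq.~(\ref{eq:quant}) accumulate at $E_0$.

\emph{Part (b).} Let $0<\gamma\le\gamma_*$. Off $\Sigma$ we have
$\gamma_2\ge\gamma_*+\zeta_0>\gamma$. By Eq.~(\ref{eq:spec}),
$S_\gamma\setminus\Sigma$ is the level set $\gamma_1=\gamma$ in
$\mathcal U\setminus\Sigma$.

Suppose that $\gamma_1\equiv\gamma$ on a component $O$ of $\mathcal U\setminus\Sigma$.
A boundary point of $O$ outside $\Sigma$ would have $\delta=0$, and so
$\gamma_1=\gamma_*+\zeta_0>\gamma$, contrary to continuity. Thus $O$ is the whole
connected set $\mathbb C\setminus\Sigma$. This contradicts $\gamma_1\to\infty$.

Hence $S_\gamma\setminus\Sigma$ is locally a level set of a nonconstant harmonic
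function, and so a finite union of analytic arcs. The local construction applies at
each of its points.

\emph{Part (c).} For $\gamma\le\gamma_*$, combine part (b) with
Theorem~\ref{thm:main}(d). For $\gamma>(\gamma_*)_+$, let $O$ be the component of
$\mathcal U\setminus\Sigma$ that contains the ray used in Theorem~\ref{thm:main}. It
has a boundary point in $\Sigma$, where $\gamma_1=\Gamma_+\le(\gamma_*)_+<\gamma$.
Along the ray, $\gamma_1\to\infty$. So $\gamma_1$ is nonconstant on $O$ and takes the
value $\gamma$ there, and the local construction applies. \qed

\section{Bounds and limits for the boundaries\label{app:bound}}

Throughout this appendix $E$ is real and $D(k)=E-h(k)$.

\subsection{Lower bound}

Put $\lambda=Ve^\gamma/2$ and $\lambda'=V^2/(4\lambda)$. Then
$\mathcal H(i\gamma)-E=\lambda W^{-1}+X$ with $X=\lambda'W-D$. By a Neumann series,
this operator is invertible if $\|XWX\|<\lambda^2$. Since $\|h\|\le2J$, it suffices
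that
\begin{equation}
K+2\lambda'(|E|+2J)+\lambda'^2<\lambda^2,
\label{eq:Neu}
\end{equation}
where $K=\sup_k\|D(k)D(k+\omega)\|$. Suppose that Eq.~(\ref{eq:Neu}) holds on $\Sigma$
for $\lambda=\lambda_0$. Then it holds for all larger $\lambda$. As
$E\in S_{\gamma_2(E)}$, we get $\gamma_2<\ln(2\lambda_0/V)$ on $\Sigma$, that is,
\begin{equation}
\gamma_{c1}>\ln[2t^2/(V\lambda_0)].
\label{eq:low2}
\end{equation}
The bounds $K\le(|E|+2J)^2$ and $|E|\le2J+V$ allow $\lambda_0=4J+2V$. This gives
Eq.~(\ref{eq:lower}).

Now take $J=1$, $V=0.5$, $\Delta=0.4$ and the golden mean, for which
$|\cos a|<0.363$. At $\gamma=0$, the potentials on neighboring sites have a sum of
modulus at most $2V|\cos a|$. Squaring $H$ therefore gives
$E^2\le4J^2+V^2+4JV|\cos a|<5$ on $\Sigma$.

Next, $\|h(k)+h(k+\omega)\|\le4J|\cos a|$. The matrix $h(k)h(k+\omega)$ is diagonal.
Its entries have modulus at most $4J^2$ and real part at most
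$4J^2\cos^2a-4\Delta^2\sin^2a<0$. Hence
\[
K\le\sqrt{E^4+16J^4}+4J|E\cos a|<9.7 .
\]
For $\lambda_0=3.2$ we have $\lambda'<0.02$, so the left side of Eq.~(\ref{eq:Neu}) is
below $9.9<\lambda_0^2$. Equation~(\ref{eq:low2}) gives $\gamma_{c1}>\ln1.05>0$.

\subsection{Weak potential}

We prove Theorem~\ref{thm:limits}(a). For small $V$, Eq.~(\ref{eq:lower}) gives
$\zeta_0=0$ on $\Sigma$, so that
\[
\gamma_*-\gamma_{c1}=\max_\Sigma\delta,\qquad
\gamma_*-\gamma_{c2}=\min_\Sigma\delta .
\]
By Lemma~\ref{lem:key}(ii) and (iii), the maximum stays bounded away from zero as
$V\to0$. It remains to show that the minimum tends to zero. Suppose instead that
$\min_\Sigma\delta\ge\delta_0>0$ along a sequence $V\to0$. We will attach to the upper
band $B=[2\Delta,2J]$ of $h$ a sign that must be constant on $B$, and then show that it
is not constant.

\emph{Step 1: a limiting dichotomy.} Let $E\in B$, and choose $E_V\in\Sigma$ with
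$E_V\to E$. For $|s|<\delta_0$, Eq.~(\ref{eq:LE}) gives
$2\zeta(E_V,\gamma_*+s)=s+\delta(E_V)$. At $\gamma=\gamma_*+s$ the potential tends to
$te^{-i(\theta+is+n\omega)}$. By (F2), the limiting cocycle has an LE that is positive
and affine near $s=0$. By (F1) and (F3), $E$ is not in the spectrum of $h+tW^{-1}$.
Equivalently, $1$ is not in the spectrum of $\mathcal T=WD/t$.

We use a standard argument for weighted shifts~\cite{CL}. The automorphisms
$W\to e^{i\varphi}W$ of the rotation algebra multiply $\mathcal T$ by $e^{i\varphi}$.
So the spectrum of $\mathcal T$ avoids the unit circle. The Riesz projection onto the
exterior part is fixed by these automorphisms, and is therefore multiplication by a
continuous matrix function. We write this function as $Q(k+a)$. It depends
continuously on $E\in B$. It commutes with $\mathcal T$, which means that
\begin{equation}
Q(k-a)D(k)=D(k)Q(k+a).
\label{eq:Q}
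\end{equation}
Consider the product of $n$ factors, with arguments spaced by $2a$,
\[
\Pi_n(k)=t^{-n}D(k-(n-1)a)\cdots D(k+(n-1)a).
\]
It expands $\ran Q(k+na)$ and contracts $\ker Q(k+na)$, exponentially in $n$ and
uniformly in $k$.

The projection $Q$ has rank one. Indeed,
$\det D=E^2-2(J^2+\Delta^2)-2t^2\cos2k$ has a real zero when $E\in B$, which excludes
rank two. For the same reason $\langle\ln|\det(D/t)|\rangle=0$, which excludes rank
zero.

\emph{Step 2: a sign.} Let $\xi$ span $\ran Q(0)$, and put
$\tilde Q(k)=\sigma_xQ(-k)^\dagger\sigma_x$. Since $D$ is Hermitian and
$\sigma_xD(-k)\sigma_x=D(k)$, we have $\sigma_x\Pi_n(-k)^\dagger\sigma_x=\Pi_n(k)$. By
Eq.~(\ref{eq:Q}), $[I-Q(0)]\Pi_n(na)\to0$ as $n\to\infty$. Taking the adjoint and
conjugating by $\sigma_x$ gives $\Pi_n(-na)[I-\tilde Q(0)]\to0$.

Only vectors in $\ker Q(0)$ decay under $\Pi_n(-na)$. Hence
\[
\ker Q(0)=\ker\tilde Q(0)=(\sigma_x\xi)^\perp .
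\]
As $\xi\notin\ker Q(0)$, the real number $\xi^\dagger\sigma_x\xi$ is nonzero. By
continuity, its sign is the same for all $E\in B$.

\emph{Step 3: evaluation of the sign.} Put $x_j=2J\cos ja$ and $y_j=2\Delta\sin ja$.
For odd $n$, choose $E=(x_n^2+y_n^2)^{1/2}\in B$. Then $D(na)$ is positive
semidefinite of rank one. By Eq.~(\ref{eq:Q}), $\xi$ spans the range of
$D(a)D(3a)\cdots D(na)$. So $\xi^\dagger\sigma_x\xi$ is a positive multiple of
\[
s_n=\tr[\sigma_xF_nD(na)F_n^\dagger],
\]
where $F_n=D(a)D(3a)\cdots D((n-2)a)$ and $F_1=I$. All $s_n$ must therefore be nonzero
and of one sign.

Multiplying out the Pauli matrices gives $s_1=-4J\cos a$ and
\begin{align*}
s_3&=-2\big[2E^2x_1+x_3(E^2+x_1^2-y_1^2)+2x_1y_1y_3\big]\\
&=-64J\cos^3\!a\,\big[\Delta^2-t^2(1-2\cos\omega)\cos^2\omega\big].
\end{align*}
To check the last equality, note that both sides are affine in $\Delta^2$. Both equal
$-2x_3(x_1+x_3)^2$ at $\Delta=0$, and $-64J^3\cos^3a$ at $\Delta=J$. Under
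Eq.~(\ref{eq:cond}) we get $s_1s_3\le0$, which is the desired contradiction.

For an arbitrary irrational $\alpha$, choose an odd $n$ with $\cos(na)\cos a<0$. At
$\Delta=0$ all the matrices commute, and $s_n=-2x_n\prod_j(x_n+x_j)^2$, with the
product over odd $j<n$. No factor vanishes, because $\alpha$ is irrational. Thus
$s_1s_n<0$ at $\Delta=0$. By continuity this persists for small $\Delta>0$, which gives
the same contradiction. \qed

\subsection{Strong dimerization}

We prove Theorem~\ref{thm:limits}(b). Let $V=vt_-$ with $v$ fixed. Then
$\gamma_*=\ln[(2/v)\sqrt{t_+/t_-}]\to\infty$. By the symmetry $E\to-E$, it suffices to
treat energies $E=t_++t_-x\in\Sigma$ with $|x|\le1+v$. Put
$e_n=E-V\cos(z+n\omega)$. Conjugation by $\diag(1,t_-)$ turns $A_E$ into
\[
\frac1{t_+}\begin{pmatrix}(e_0e_1-t_+^2)/t_-&-e_1\\ e_0&-t_-\end{pmatrix}.
\]
Along any sequence with $t_-\to0$ and $x\to x_0$, this converges to
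\[
\begin{pmatrix}2x_0-2v\cos a\,\cos(z+a)&-1\\ 1&0\end{pmatrix},
\]
which is an AAH cocycle. Uniform hyperbolicity is an open condition, so $2x_0$ belongs
to the AAH spectrum. The LE of the limit is then
$(\gamma+\ln|v\cos a|)_+$~\cite{Avila}.

On the other hand, $2\zeta(E,\gamma)=(\gamma-\Gamma(E))_+$ for $E\in\Sigma$ and
$0\le\gamma\le\gamma_2(E)$, and $\gamma_2\ge\gamma_*\to\infty$. Applying (F2) at a
fixed large $\gamma$ gives $\Gamma(E)\to-\ln|v\cos a|$. Since the sequence was
arbitrary, the convergence is uniform on $\Sigma$. This is Eq.~(\ref{eq:strong}). \qed

\end{document}
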